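\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\nat{\mathbb N}
\newcommand\rat{\mathbb Q}
\newcommand\C{\mathcal C}
\newcommand\K{\mathcal K}
\newcommand\Lc{\mathcal L}
\newcommand\Sc{\mathcal S}
\newcommand\T{\mathcal T}
\newcommand\diff{\smallsetminus}
\newcommand\rk{\operatorname{rk}}

\begin{document}

\title[Laver's Theorem for Relational Structures]{Beyond Transfinite Words: Laver's Theorem for Relational Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a hereditary class of finite structures in a finite relational signature, whose members are well-quasi-ordered when colored from any finite set. We show that the countable structures whose finite substructures lie in $\C$, labeled from any better-quasi-order, are better-quasi-ordered by embeddability. If the members of $\C$ are linearly ordered, the same holds for the $\sigma$-scattered structures, of arbitrary cardinality. This answers a question of Pouzet and Zaguia for finite signatures.
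\end{abstract}

\maketitle

\section{Introduction}

By Higman's lemma, the finite words over a well-quasi-order (wqo) form a wqo under embedding. This fails for infinite words. Goubault-Larrecq, Halfon and Lopez \cite{GHL} showed that transfinite words over a Noetherian space still carry a Noetherian topology. Its specialization preordering is not the embedding preordering, and they asked whether some finer Noetherian topology would repair this. They observed that this forces the alphabet to satisfy conditions from the theory of better-quasi-orders (bqos).

Over a bqo, embedding is known to be a bqo for transfinite words (Nash-Williams \cite{NW68}), $\sigma$-scattered chains (Laver \cite{Laver}), countable trees (Corominas \cite{Corominas}) and countable series-parallel orders (Thomass\'e \cite{Thomasse}). Each of these results extends a much easier theorem on finite structures. McKay \cite{McKay} has a common generalization for partial orders, whose hypothesis is a strong bqo property of all the indecomposable suborders, infinite ones included.

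We show that the theorem on finite structures is \emph{always} enough. Let $\C$ be a hereditary class of finite structures in a finite relational signature. Assume that its members, colored from any fixed finite set, are wqo under embedding. Call $\C$-structure any structure whose finite substructures lie in $\C$. Our main result, Theorem~\ref{thm:main}, is that for every bqo $X$:
\begin{itemize}
\item \emph{the countable $X$-labeled $\C$-structures are bqo under embedding;}
\item \emph{if the members of $\C$ are linearly ordered, then the $\sigma$-scattered $X$-labeled $\C$-structures, of all cardinalities, are bqo under embedding.}
\end{itemize}
The assumption is plainly necessary. Pouzet and Zaguia \cite[Problem~4]{PZ} asked whether the unlabeled countable $\C$-structures are bqo when the members of $\C$ are bqo under all bqo labelings. The first item answers this positively for finite signatures.

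The proof needs a structure theory for $\C$. For finite graphs, such a theory was obtained recently. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} proved that $\C$ has bounded clique-width, and Dumas and Lopez \cite{DL} analyzed the case of bounded clique-width through trees labeled in a finite monoid. We follow the same two steps, with self-contained proofs that work in every arity and give a normal form that passes to infinite structures. The use of indiscernible sequences and grids is inspired by the theory of monadic dependence \cite{BL}. From bqo theory we use two theorems of K\v r\'\i\v z \cite{Kriz}, one of which is a strong form of Laver's theorem for chains.

\paragraph{\emph{Outline.}} Section~\ref{sec:prelim} fixes terminology and provides our tool for handling infinite trees, Proposition~\ref{prop:tree}. In Section~\ref{sec:generic} we place the members of $\C$ in highly symmetric countable structures. We show in Section~\ref{sec:grids} that those contain no large grids, and we deduce in Section~\ref{sec:width} that $\C$ has bounded width. The members of $\C$ are then denoted by expressions, which we bring into a reduced form in Section~\ref{sec:reduced}. We deal with infinite reduced trees in Section~\ref{sec:wb}, and the main theorem follows in Section~\ref{sec:main}. We return to Noetherian topologies in Section~\ref{sec:spec}.

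\section{Preliminaries}
\label{sec:prelim}

\subsection{Structures.}

We fix a finite relational signature $\Sigma$, and a number $r\geq 2$ bounding its arities. Substructures are induced substructures, and an embedding is an isomorphism onto a substructure. We write $\bar x\sim_B\bar x'$ when the tuples $\bar x$ and $\bar x'$ have the same quantifier-free type over the set $B$.

A class $\C$ of finite structures is \emph{hereditary} if it contains every structure that embeds into one of its members. Following \cite{Pouzet:profile}, it is \emph{very wqo} if, for every finite set of colors, the colored members of $\C$ are wqo under color-preserving embeddings. It is \emph{ordered} if some fixed symbol $<$ is a linear order in all its members.

A chain is \emph{scattered} if $\rat$ does not embed into it, and \emph{$\sigma$-scattered} if it is a countable union of scattered subsets. For $\C$ ordered, a $\C$-structure is $\sigma$-scattered if its order is.

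Every wqo is a finite union of ideals, namely of downwards-closed directed subsets. Its finitely many maximal ideals are its \emph{components}.

\subsection{Better-quasi-orders.}

For an infinite $N\subseteq\nat$, let $[N]^\omega$ be the space of infinite subsets of $N$. An \emph{array} in a preorder $X$ is a locally constant map $F\colon[N]^\omega\to X$. It is \emph{bad} if $F(S)\not\leq F(S\diff\{\min S\})$ for every $S$. A \emph{bqo} is a preorder with no bad array, and every bqo is a wqo. Arrays take countably many values, so proper classes cause no difficulty. By the Galvin--Prikry theorem \cite{GP}, an array with finitely many values is constant on some $[N']^\omega$.

In all our categories, objects have underlying sets and morphisms are injective maps. Given a category $\K$, let $\K(X)$ consist of the objects $A$ with a labeling $\lambda\colon A\to X$. We let $(A,\lambda)\leq(A',\lambda')$ if some morphism $h\colon A\to A'$ satisfies $\lambda(a)\leq\lambda'(h(a))$ for all $a$.

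We say that $\K$ is \emph{well-behaved} if, for every preorder $X$, every bad array $F\colon[N]^\omega\to\K(X)$ has a \emph{witness}: a bad array $F'\colon[N']^\omega\to X$, with $N'\subseteq N$, such that $F'(S)$ is always a label occurring in $F(S)$. In that case $\K(X)$ is bqo whenever $X$ is.

The objects of the category $\K[\Lc]$ are the disjoint unions $\bigsqcup_{a\in A}B_a$, with $A$ in $\K$ and each $B_a$ in $\Lc$. A morphism is given by a morphism $h\colon A\to A'$ and morphisms $B_a\to B'_{h(a)}$.

\begin{lemma}
\label{lemma:closure}
Let $\Lc$ be well-behaved.
\begin{enumerate}
\item Assume that each object $A$ of $\K$ is assigned an object $\widehat A\supseteq A$ of $\Lc$, colored from a fixed finite set, so that every color-preserving morphism $\widehat A\to\widehat B$ restricts to a morphism $A\to B$. Then $\K$ is well-behaved.
\item If $\K$ is well-behaved, then so are the disjoint union $\K\sqcup\Lc$ and $\K[\Lc]$.
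\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a bad array in $\K(X)$. Label each element of $\widehat A$ by the pair of its color and its label, using a fresh label $*$ outside $A$, and comparing colors by equality. The resulting array is bad, so it has a witness. We may assume that the color of the witness is constant, and that its label is always or never $*$. A constant array is not bad, so the label is never $*$, and it provides the required witness.

(2) An array in $(\K\sqcup\Lc)(X)$ can be restricted to one summand. For $\K[\Lc](X)=\K(\Lc(X))$, take witnesses twice.
\end{proof}

\subsection{Trees.}

Our trees grow downwards, and need not have a root. A \emph{tree} is a non-empty poset in which any two nodes $s,t$ have a join $s\vee t$, and the nodes above any given node form a chain. Its \emph{leaves} are its minimal nodes, and the other nodes are \emph{inner}. A \emph{subtree} is a non-empty subset closed under joins. The subtree generated by $S$ is $\langle S\rangle=\{s\vee s'\mid s,s'\in S\}$. The \emph{directions} at $t$ are the classes of nodes $s<t$ under the equivalence relation $s\vee s'<t$.

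A \emph{$\K$-tree} is a tree in which the set of directions at each inner node is identified with an object of $\K$. A morphism of $\K$-trees is an injective join-preserving map $h$ such that, for each inner node $t$, the induced map from directions at $t$ to directions at $h(t)$ is a morphism of $\K$.

\begin{thm}[K\v r\'\i\v z \cite{Kriz}; see also \cite{McKay}]
\label{thm:kriz}
The category $\Sc$ of $\sigma$-scattered chains and order embeddings is well-behaved. If $\K$ is well-behaved, then so is the category of $\K$-trees in which every node has finitely many nodes above it.
\end{thm}

A tree is \emph{scattered} if it contains neither a copy of $\rat$ nor a \emph{binary family}, namely nodes $x_w$, $w\in\{0,1\}^*$, such that $x_{w0}$ and $x_{w1}$ are always incomparable and below $x_w$. It is \emph{$\sigma$-scattered} if it is a countable union of scattered subtrees. Countable trees are $\sigma$-scattered, and so are subtrees of $\sigma$-scattered trees. The following is a variant of a theorem of McKay \cite{McKay}, which we prove for our definitions.

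\begin{proposition}
\label{prop:tree}
If $\K$ is well-behaved, then so is the category of $\sigma$-scattered $\K$-trees.
\end{proposition}
\begin{proof}
Let $T=\bigcup_nT_n$, with each $T_n$ a scattered subtree. From $T_n$, remove the nodes that are not above two incomparable remaining nodes, and iterate transfinitely. Since there is no binary family, each $x\in T_n$ is removed at some stage $\rho_n(x)$. The map $\rho_n$ is monotonic, and $\rho_n(x\vee y)>\rho_n(x)$ if $x,y$ are incomparable and $\rho_n(x)=\rho_n(y)$.

We define \emph{pieces} recursively, starting with $T$. In each piece $D$ we choose a maximal chain $C_D$. The \emph{children} of $D$ are the directions, at nodes of $C_D$, that do not meet $C_D$. They partition $D\diff C_D$, and are again pieces. To choose $C_D$, let $n$ be least such that $S=D\cap T_n$ is non-empty. If $\rho_n$ has a maximum on $S$, the nodes where it is attained form a chain, which we include in $C_D$. Otherwise we include an arbitrary $c\in S$.

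For every child $E$ that meets $S$, some $z\in S$ satisfies $\rho_n(x)<\rho_n(z)$ for all $x\in E\cap S$. This is clear in the first case. In the second, pick $x\in E\cap S$. All of $E$ is below $x\vee c\in S$, and we take $z$ with $\rho_n(z)>\rho_n(x\vee c)$. Hence, on passing to a child, either $n$ increases or $\sup_{x\in S}(\rho_n(x)+1)$ decreases. So no node belongs to an infinite descending sequence of pieces, and the chains $C_D$ partition $T$.

Let $\widehat T$ be the tree of pieces, with each $t\in C_D$ added as a leaf immediately below $D$. Each of its nodes has finitely many nodes above it. The directions at $D$ form an object of the following category $\Lc$. An object is a $\sigma$-scattered chain, some of whose points $t$ carry an object $K_t$ of $\K$ with a distinguished element. Its underlying set consists of the points of the chain and of the non-distinguished elements. A morphism is given by an order embedding $\varphi$ and morphisms $K_t\to K'_{\varphi(t)}$ that preserve the distinguished element. For the piece $D$, the chain is $C_D$, $K_t$ is the set of directions of $T$ at the inner node $t$, and the distinguished direction is the one that meets $C_D$.

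Putting the distinguished elements back, and coloring the three kinds of elements, we obtain objects of $\Sc[\Sc[\Sc\sqcup\K]]$. So $\Lc$ is well-behaved by Lemma~\ref{lemma:closure}.

Consider a morphism of $\Lc$-trees $\widehat T\to\widehat T'$. If it maps $D$ to $D'$, then it embeds $C_D$ into $C_{D'}$. Hence it restricts to an injective map $h\colon T\to T'$. Distinct children of $D$ attached at $t\in C_D$ are sent into distinct children of $D'$ attached at $h(t)$. Given $x\neq y$ in $T$, let $D$ be the smallest piece containing both. Then $x\vee y=\max(t_x,t_y)$, where $t_x$ is $x$ if $x\in C_D$, and otherwise is the node where the child containing $x$ is attached. The same formula computes $h(x)\vee h(y)$ in $D'$, so $h$ preserves joins. It induces the given morphisms $K_t\to K'_{h(t)}$ on directions. We conclude by Theorem~\ref{thm:kriz} and Lemma~\ref{lemma:closure}~(1).
\end{proof}

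\section{Generic structures}
\label{sec:generic}

From now on, $\C$ is hereditary and very wqo. Until Proposition~\ref{prop:width}, we also assume that $\C$ is directed under embedding and has arbitrarily large members. The construction below goes back to Pouzet \cite{Pouzet:univ}.

\begin{lemma}
\label{lemma:U}
There is a countable $\C$-structure $U$, into which every member of $\C$ embeds, such that:
\begin{enumerate}
\item the automorphism group of $U$ has finitely many orbits on each $U^n$;
\item for every sequence $B_0,B_1,\dots$ of finite subsets of $U$, colored from a fixed finite set, there are $m<n$ and an automorphism that maps $B_m$ into $B_n$, preserving colors.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $n$, the pairs $(A,\bar a)$ with $A\in\C$ and $\bar a\in A^n$ are wqo under embedding. Call a pair \emph{decided} if it lies in only one component. All pairs above it then lie in that component. Every pair is below a decided one: take a component $I$ containing it, and an upper bound in $I$ of that pair and of one element of $I\diff I'$ for each other component $I'$.

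We build $U$ as the union of a chain of members of $\C$, meeting countably many requirements. For each tuple $\bar a$, including the empty one, we extend the current structure $A$ until $(A,\bar a)$ is decided, say in the component $I(\bar a)$. Since $I(\bar a)$ is directed, we can also arrange that each of its members embeds into $(U,\bar a)$.

Assume $I(\bar a)=I(\bar b)$, and let $c\in U$. Choose a finite $A\subseteq U$ such that $(A,\bar ac)$ is decided, and embed $(A,\bar a)$ into $(U,\bar b)$. The image $d$ of $c$ satisfies $I(\bar ac)=I(\bar bd)$. By back and forth, some automorphism maps $\bar a$ to $\bar b$. This proves (1).

For (2), let $\bar b_n$ enumerate $B_n$, and choose a finite $A_n\subseteq U$ such that $(A_n,\bar b_n)$ is decided. Give a new color to $A_n\diff B_n$. There is a color-preserving embedding $h\colon A_m\to A_n$ with $m<n$. Since $I(h(\bar b_m))=I(\bar b_m)$, it agrees on $B_m$ with an automorphism.
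\end{proof}

We write $\bar x\equiv_B\bar x'$ if, for every finite $B_0\subseteq B$, some automorphism of $U$ fixes $B_0$ pointwise and maps $\bar x$ to $\bar x'$. A sequence is \emph{indiscernible over $B$} if any two increasing tuples of its terms of the same length are related by $\equiv_B$.

By (1) and the Ryll-Nardzewski theorem, $U$ is $\omega$-categorical and its orbits are definable. We may therefore use \emph{compactness} inside $U$: countably many automorphism-invariant conditions, each on finitely many unknowns, can be met together as soon as any finitely many of them can.

\begin{lemma}
\label{lemma:witness}
There is a number $\ell$ such that, for all $u,v\in U$ and $B\subseteq U$ with $u\not\equiv_Bv$, we have $u\not\equiv_{B_0}v$ for some $B_0\subseteq B$ of size at most $\ell$.
\end{lemma}
\begin{proof}
Otherwise there are $u_n$, $v_n$, and finite sets $B_n$ of strictly increasing sizes, minimal such that $u_n\not\equiv_{B_n}v_n$. By Lemma~\ref{lemma:U}~(2), for some $m<n$, an automorphism maps $u_m$ to $u_n$, $v_m$ to $v_n$, and $B_m$ into $B_n$. This contradicts the minimality of $B_n$.
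\end{proof}

\section{Grids}
\label{sec:grids}

\begin{definition}[Grid]
A \emph{grid} of \emph{shape} $(d_1,d_2,d_3)$ over a finite set $E\subseteq U$ consists of rows $\bar a_i\in U^{d_1}$, columns $\bar b_j\in U^{d_2}$ and cells $\bar c_{ij}=(c^1_{ij},\dots,c^{d_3}_{ij})\in U^{d_3}$, where $i$ and $j$ range over two chains, such that:
\begin{itemize}
\item[(G1)] $c^l_{ij}\,\bar a_{i'}\bar b_j\not\equiv_E c^l_{i'j}\,\bar a_{i'}\bar b_j$ for all $i<i'$, all $j$ and all $l$;
\item[(G2)] $\bar c_{ij}\bar b_j\not\equiv_E\bar c_{ij'}\bar b_j$ for all $i$ and all $j<j'$.
\end{itemize}
A shape is \emph{unbounded} if, for some $p$, there are $n\times n$ grids of that shape over sets of size at most $p$, for every $n$.
\end{definition}

\begin{proposition}
\label{prop:grid}
No shape is unbounded.
\end{proposition}
\begin{proof}
Take an unbounded shape with $d=d_1+d_2+d_3$ least. We have $d_3\geq1$ by (G2). If $d_1=0$ or $d_2=0$, then (G1) or (G2) would give arbitrarily many inequivalent tuples of fixed length over sets of bounded size, against Lemma~\ref{lemma:U}~(1). So $d_1,d_2\geq1$.

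A \emph{place} is a coordinate position in a row, a column or a cell. It has one of $d$ \emph{sorts}, one or two indices, and a value in $U$. Distinct places may have the same value. The \emph{pattern} of a tuple of places records their sorts, the relative order of their row indices, and the relative order of their column indices. By the product Ramsey theorem and compactness, there is a grid of our shape, indexed by the positive integers, over a finite set $E$, in which tuples of places with the same pattern have $\equiv_E$-equivalent values. Let $N$ be the number of patterns of length at most $d$, and $p'=|E|+2dN^2$.

Given $K\geq1$, the \emph{band} $W_n$ consists of the places of the rows and columns of index at most $n$, and of the cells $(i,j)$ with $i,j\leq n$ and $|i-j|<K$. Its \emph{start} consists of the first $K$ rows and columns, and its \emph{end} of the last $K$ rows and columns.

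\emph{Step 1.} For every $K$, there are $n\geq 2K$, a set $E'\supseteq E$ of size at most $p'$, and a partition of $W_n$ into \emph{left} and \emph{right} places, with the start on the left and the end on the right, such that
\begin{equation}
\label{eq:sep}
\bar u\equiv_{E'}\bar u'\ \text{ and }\ \bar v\equiv_{E'}\bar v'\quad\text{imply}\quad\bar u\bar v\equiv_E\bar u'\bar v'
\end{equation}
for all tuples $\bar u,\bar u'$ of left values and $\bar v,\bar v'$ of right values, of lengths at most $d$.

Consider the set formed by $E$ and the values of $W_n$. Color each element by recording which element of $E$ it is, if any, and whether it is a value of $W_n$, of its start, and of its end. Apply Lemma~\ref{lemma:U}~(2) along a rapidly increasing sequence of values of $n$. We obtain $n$, a much larger $m$, an automorphism $g$ fixing $E$ pointwise, and a map $h\colon W_n\to W_m$ that acts as $g$ on values, and maps start into start and end into end.

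Since $m$ is much larger than $n$, some interval $(t,t+K]$ with $K\leq t\leq m-2K$ contains no index of a place of $h(W_n)$. Call a place $\pi$ left if all indices of $h(\pi)$ are at most $t$. Otherwise they all exceed $t+K$, and we call $\pi$ right. The start is left and the end is right.

Call two left tuples $\bar u,\bar u'$ of the same length at most $d$ \emph{similar} if $\bar u\bar v\equiv_E\bar u'\bar v$ for every right tuple $\bar v$ of length at most $d$. This holds whenever the images of their places under $h$ have the same pattern. So there are at most $N$ similarity classes. For any two classes of tuples of the same length, add to $E$ a right tuple that separates them. Do the same with left and right exchanged, and call $E'$ the result. The hypotheses of \eqref{eq:sep} now give $\bar u\bar v\equiv_E\bar u'\bar v\equiv_E\bar u'\bar v'$.

\emph{Step 2.} There is a number $\nu$, independent of $K$, such that every $\nu\times\nu$ subgrid contained in that band has a row and a column whose places are all on one and the same side.

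Since $d$ is least, there is a number $\nu_0\geq2$ such that no $\nu_0\times\nu_0$ grid with fewer than $d$ sorts exists over a set of size at most $p'$. Start from a $\nu\times\nu$ subgrid, with $\nu$ large in terms of $\nu_0$ and $d$. By the product Ramsey theorem, pass to a large subgrid in which the side of a place depends only on its sort. By \eqref{eq:sep}, each instance of (G2) remains true over $E'$ when we keep only the left coordinates, or when we keep only the right ones. Pass to a $\nu_0\times\nu_0$ subgrid in which the same side works for all instances, and discard the sorts of the other side. Condition (G1) remains true over $E'$ for the remaining cell coordinates, by \eqref{eq:sep} again, because the discarded coordinates are the same in the two tuples it compares. We have obtained a grid over $E'$, so no sort was discarded.

\emph{Step 3.} Take $K=3\nu$. Each row and each column of the band has one of three \emph{statuses}: wholly left, wholly right, or mixed. Consider a window of $K$ consecutive indices. All cells with both indices in the window are in the band. Some status is shared by $\nu$ columns of the window, and by Step~2 any status shared by $\nu$ rows must be that one. Hence exactly one status is shared by at least $\nu$ rows, and it is in fact shared by at least $3\nu-2(\nu-1)=\nu+2$ of them. This status is therefore unchanged when the window moves by one. But it is wholly left for the first window, and wholly right for the last.
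\end{proof}

\section{Bounded width}
\label{sec:width}

\begin{definition}[Base]
A \emph{base} of a set $Z\subseteq U$ is a finite set $P\subseteq U\diff Z$ such that $\bar x\sim_P\bar x'$ implies $\bar x\sim_{U\diff Z}\bar x'$, for all tuples $\bar x,\bar x'$ from $Z$.
\end{definition}

It suffices to check this on $r$-tuples. Hence $Z$ has a base if and only if $\sim_{U\diff Z}$ has finitely many classes on $Z^r$. In that case $U\diff Z$ has a base too, formed by the entries of one representative of each class.

\begin{lemma}
\label{lemma:inter}
If $P$ is a base of $Y$ and $D$ is a base of $Z$, then $(P\cap Z)\cup D$ is a base of $Y\cap Z$.
\end{lemma}
\begin{proof}
For any set $B$, two tuples from $Z$ that are $\sim$-equivalent over $B\cup D$ are equivalent over $B\cup(U\diff Z)$. To see this, append elements of $B\cap Z$ to both. The same holds for $Y$ and $P$. Now take two tuples from $Y\cap Z$ that are equivalent over $(P\cap Z)\cup D$. By the remark for $Z$, they are equivalent over $P\cup D$. By the remark for $Y$, they are equivalent over $(U\diff Y)\cup D$. By the remark for $Z$ again, they are equivalent over $(U\diff Y)\cup(U\diff Z)$.
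\end{proof}

\begin{lemma}
\label{lemma:cut}
Let $(a_i)_{i\in\rat}$ be a sequence of distinct elements of $U$, indiscernible over $\emptyset$. There is a set $Z$ with a base, such that $a_i\in Z$ if and only if $i>0$.
\end{lemma}
\begin{proof}
Let $J=(a_i)_{i>0}$. By Zorn's lemma, there is a maximal set $Y\supseteq\{a_i\mid i\leq0\}$ over which $J$ is indiscernible. It does not meet $J$. Let $Z=U\diff Y$.

Let $x\in Z$. Two increasing tuples from $J$ of the same length are inequivalent under $\equiv_{Y\cup\{x\}}$. One can pass from one to the other through increasing tuples, changing one entry at a time. So we may assume that they differ in just one entry. Applying Lemma~\ref{lemma:witness} to the two values of that entry, we find a subsequence of $J$ of length at most $\ell+2$ that fails to be indiscernible over $x$ together with at most $\ell$ elements of $Y$.

Assume that $\sim_Y$ has infinitely many classes on $Z^r$. There are $\bar x_j\in Z^r$ and $\bar b_j\in Y^r$, $j\geq1$, such that $\bar x_j\not\sim_{\bar b_j}\bar x_{j'}$ for $j<j'$. Indeed, split the current infinite set of classes by an atomic formula with parameters $\bar b_j$, keep an infinite part, and choose $\bar x_j$ in the other part. By the previous paragraph, we can extend $\bar b_j$ to a tuple from $Y$ of length $r+r\ell$, and find a subsequence $F_j$ of $J$ of length $d_1=r(\ell+2)$, so that $F_j$ is not indiscernible over $x\bar b_j$ for any entry $x$ of $\bar x_j$.

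Fix $n$, and an increasing tuple $\bar a_1\cdots\bar a_n$ from $J$ made of $n$ blocks of length $d_1$. Let $i,j\leq n$. By Ramsey's theorem, there is another such tuple whose $i$th block is $F_j$, and whose later blocks are each indiscernible over $\bar x_j\bar b_j$. Some automorphism fixes $\bar b_1,\dots,\bar b_n$ and maps that tuple to $\bar a_1\cdots\bar a_n$. Let $\bar c_{ij}$ be the image of $\bar x_j$.

For $i<i'$, the block $\bar a_{i'}$ is indiscernible over $c^l_{ij}\bar b_j$ but not over $c^l_{i'j}\bar b_j$. So (G1) holds over $\emptyset$. So does (G2), because $\bar c_{ij}\equiv_{\bar b_1\cdots\bar b_n}\bar x_j$. Since $n$ is arbitrary, this contradicts Proposition~\ref{prop:grid}.
\end{proof}

A finite tree is \emph{binary} if each inner node has exactly two children. When $A$ is the set of leaves of a tree, $A_t$ denotes the set of leaves below or equal to $t$.

\begin{proposition}
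\label{prop:width}
Let $\C$ be hereditary and very wqo. There is a number $w$ such that every non-empty $A\in\C$ is the set of leaves of a finite binary tree in which, for each node $t$, $\sim_{A\diff A_t}$ has at most $w$ classes on $A_t^r$.
\end{proposition}
\begin{proof}
It suffices to treat each component of $\C$, and the claim is clear for a component whose members have bounded size. So we may use $U$.

Say that a finite set $P\subseteq U$ \emph{splits} if there is a set $Z$ with a base of size less than $|P\diff Z|$, such that $U\diff Z$ has a base of size less than $|P\cap Z|$. This is invariant under automorphisms and passes to finite supersets. If there were non-splitting sets of all sizes, Ramsey's theorem and compactness would give an indiscernible sequence $(a_i)_{i\in\rat}$ of distinct elements with no splitting finite subset. This contradicts Lemma~\ref{lemma:cut}. So there is a number $K$ such that all sets of size $K$ split.

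Let $A\subseteq U$ be finite. Call $B\subseteq A$ \emph{good} if $B=Y\cap A$ for some $Y$ with a base of size at most $K$. The number of classes of $\sim_{A\diff B}$ on $B^r$ is then bounded in terms of $K$. The set $A$ and its singletons are good, with empty bases. It remains to partition each good set $B$ with $|B|\geq2$ into two non-empty good sets.

Choose $Y$ with $Y\cap A=B$, and a base $P$ of $Y$, so that $|P|$ is least. If $|P|<K$, pick $a\in B$. Then $P\cup\{a\}$ is a base of $Y\diff\{a\}$, so $\{a\}$ and $B\diff\{a\}$ will do. If $|P|=K$, let $Z$ witness that $P$ splits. By Lemma~\ref{lemma:inter}, $Y\cap Z$ and $Y\diff Z$ have bases of size less than $K$. Hence $B\cap Z$ and $B\diff Z$ are good, and neither equals $B$, by the choice of $P$.
\end{proof}

\section{Reduced expressions}
\label{sec:reduced}

We use expressions built from disjoint unions and quantifier-free operations, as in \cite{BC}. Let $\Sigma'$ be $\Sigma$ with additional $r$-ary symbols $R_{i,\epsilon}$, for $1\leq i\leq w$ and $\epsilon\in\{0,1\}$. A \emph{state} is a quantifier-free type of an $r$-tuple, possibly with repetitions, in a $\Sigma'$-structure. Let $\Theta$ be the finite set of states.

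Let $M$ be the monoid of operations on $\Sigma'$-structures that keep the domain and redefine each relation by a quantifier-free formula. Each $f\in M$ acts on states and is determined by that action, so we regard $M$ as a set of maps $\Theta\to\Theta$. The \emph{rank} $\rk f$ is the size of the image of $f$.

\begin{definition}[$M$-tree, expression]
An \emph{$M$-tree} is a tree with elements $f_{st}\in M$ for $s\leq t$, such that $f_{tt}$ is the identity and $f_{su}=f_{tu}\circ f_{st}$ for $s\leq t\leq u$. A morphism of $M$-trees is an injective map that preserves joins and the elements $f_{st}$.

An \emph{expression} is a finite binary $M$-tree, with a one-element $\Sigma'$-structure $V_a$ on each leaf $a$, and an \emph{output} $o\in M$. At a node $t$ with children $s,s'$, the value $V_t$ is the disjoint union of $f_{st}(V_s)$ and $f_{s't}(V_{s'})$. The expression \emph{denotes} the $\Sigma$-reduct $A$ of $o(V_{\mathrm{root}})$. The \emph{state at $t$} of $\bar x\in A_t^r$ is its quantifier-free type in $V_t$.
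\end{definition}

We will use three immediate facts. First, $\rk f_{st}$ can only decrease when the interval $[s,t]$ is enlarged. Second, for a non-empty $B\subseteq A$, the subtree $\langle B\rangle$, with root $z$ and output $o\circ f_{z,\mathrm{root}}$, is an expression denoting the substructure $B$. Third, for $\bar x\in A_t^r$ and $\bar y$ outside $A_t$, the quantifier-free type of $\bar x\bar y$ in $A$ depends on $\bar x$, and on the expression below $t$, only through the state of $\bar x$ at $t$. In particular, tuples with the same state at $t$ are related by $\sim_{A\diff A_t}$.

\begin{lemma}
\label{lemma:expr}
Every non-empty $A\in\C$ is denoted by an expression.
\end{lemma}
\begin{proof}
Take the tree of Proposition~\ref{prop:width}. Let $W_t^\epsilon$ expand the substructure $A_t$ by letting $R_{i,\epsilon}$ be the $i$th class of $\sim_{A\diff A_t}$ on $A_t^r$, the remaining new relations being empty. Let $V_t=W^0_t$ at a leaf, and $V_t=W^0_s\sqcup W^1_{s'}$ at a node with children $s,s'$. In the latter case, the state of a tuple in $V_t$ determines which entries lie in $A_s$ and in $A_{s'}$, and the classes of these two parts. Replacing one part at a time, we see that it determines the class of the tuple under $\sim_{A\diff A_t}$. So each $W_t^\epsilon$ is obtained from $V_t$ by an element of $M$, and this provides the edge labels and the output.
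\end{proof}

For a node $t$ of an expression, let $E_t\subseteq\Theta^2$ consist of the pairs of states at $t$ of tuples $\bar x,\bar x'\in A_t^r$ such that $\bar x\sim_{A\diff A_t}\bar x'$. Two tuples are so related exactly when their pair of states is in $E_t$. Also, $E_t$ determines which states occur at $t$. A chain $u_0<\dots<u_n$ is \emph{regular} if all the $E_{u_i}$ are equal, and all the $f_{u_iu_j}$, $i<j$, are equal.

The next lemma, and the surgery that follows it, are close in spirit to the treatment of boughs by Dumas and Lopez \cite{DL}. The surgery also resembles Thomas' construction of lean tree decompositions \cite{Thomas}.

\begin{lemma}
\label{lemma:clean}
There is a number $n\geq2$ with the following property. For every regular chain $u_0<\dots<u_n$ in an expression denoting some $A\in\C$, there is a set $Z$ with $A_{u_1}\subseteq Z\subseteq A_{u_{n-1}}$ such that $\bar x\sim_{A\diff A_{u_n}}\bar x'$ implies $\bar x\sim_{A\diff Z}\bar x'$ for all $\bar x,\bar x'\in Z^r$.
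\end{lemma}
\begin{proof}
Write $A_i$ for $A_{u_i}$. Assume that each $n\geq2$ has a counterexample. In each, choose $P\subseteq A\diff A_n$ of size at most $r|\Theta|^2$ such that $\sim_P$ and $\sim_{A\diff A_n}$ agree on $A_n^r$. Take a sequence of counterexamples in which $|P|$ is constant, and $n-2$ exceeds the sizes of all earlier structures. Color elements by membership in $A_1$, $A_{n-1}$ and $P$. We obtain a color-preserving embedding $h\colon A\to A'$ into a later counterexample, whose data we mark with primes. Then $h(P)=P'$.

For some $i$ with $1\leq i\leq n'-2$, $h(A)$ misses $A'_{i+1}\diff A'_i$. Let $Z=h^{-1}(A'_i)$, so that $A_1\subseteq Z\subseteq A_{n-1}$. Let $\bar x,\bar x'\in Z^r$ be equivalent over $A\diff A_n$. Their images are equivalent over $P'$, hence over $A'\diff A'_{n'}$. By regularity, each image has the same state at $u'_{i+1}$ as at $u'_{n'}$, and $E_{u'_{i+1}}=E_{u'_{n'}}$. So the images are equivalent over $A'\diff A'_{i+1}$, which contains $h(A\diff Z)$. Thus $A$ was not a counterexample.
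\end{proof}

We fix that number $n$ until the end of this section. By Ramsey's theorem, there is a number $L$ such that every chain of $L+1$ nodes in an expression contains a regular chain of $n+1$ nodes. We fix $L$ for the rest of the paper.

\begin{definition}[Reduced]
A \emph{$k$-pump} in an $M$-tree is a finite chain $v_0<\dots<v_m$ with $\rk f_{v_iv_{i+1}}>k$ for all $i<m$, which contains nodes $u_0<\dots<u_L$ with $\rk f_{u_iu_j}=k$ for all $i<j$. An $M$-tree is \emph{reduced} if it has no $k$-pump for any $k$.
\end{definition}

Every subtree of a reduced $M$-tree is reduced.

\begin{proposition}
\label{prop:reduced}
Every non-empty $A\in\C$ is denoted by a reduced expression.
\end{proposition}
\begin{proof}
There are no $j$-pumps with $j\geq|\Theta|$. Assume that $A$ has an expression without $j$-pumps for any $j>k$. We find one that has no $k$-pump either. The claim then follows from Lemma~\ref{lemma:expr} by downward induction.

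The \emph{depth} of a node is the number of edges of rank at most $k$ above it. Let $N_d$ be the number of nodes of depth $d$. All expressions for $A$ have $2|A|-1$ nodes. So, among those without $j$-pumps for $j>k$, there is one, $T$, for which $(N_0,N_1,\dots)$ is lexicographically least.

Suppose that $T$ has a $k$-pump. It contains a regular chain $u_0<\dots<u_n$ whose common map $e$ has rank $k$, and all edges between $u_0$ and $u_n$ have rank greater than $k$. Take $Z$ from Lemma~\ref{lemma:clean}. Let $T^-$ be the subtree generated by $(A\diff Z)\cup\{u_1\}$. It contains all the nodes that are not strictly below $u_n$, and $u_1$ is one of its leaves, with parent $p$, say. Let $T^+$ be a disjoint copy of $\langle Z\rangle$, with root $z$. Form $T'$ by replacing the leaf $u_1$ of $T^-$ by $T^+$. Give the new edge from $z$ to $p$ the label
\[
f_{u_1p}\circ e\circ f_{zu_{n-1}},
\]
of rank at most $k$, and keep the output. In effect, $T'$ evaluates $T^-$ with the restriction of $e(V_{u_{n-1}})$ to $Z$ placed at $u_1$.

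We claim that $T'$ denotes $A$. Nothing changes for tuples outside $Z$. Let $\bar x\in Z^r$, and let $\bar y$ be a possibly empty tuple outside $Z$. Let $q$ be the state of $\bar x$ at $u_{n-1}$ in $T$. By regularity, some $\bar x'\in A_{u_0}^r$ has state $q$ at $u_0$, hence state $e(q)$ at $u_1$. So $T'$ gives $\bar x\bar y$ the quantifier-free type that $\bar x'\bar y$ has in $A$. In $T$, both $\bar x$ and $\bar x'$ have state $e(q)$ at $u_n$. By the choice of $Z$, $\bar x\sim_{A\diff Z}\bar x'$. This proves the claim.

For $j>k$, a $j$-pump of $T'$ cannot cross the new edge. It would lie in $T^-$ or in $T^+$, and give a $j$-pump of $T$. So there is none.

Finally, let $d$ be the depth of $u_n$. The nodes that are not strictly below $u_n$ are the same in $T$ and $T'$, with the same depths. All other nodes have depth at least $d$. Those that have depth $d$ in $T'$ belong to $T^-$, and had depth $d$ in $T$, because an edge of $T^-$ of rank greater than $k$ is made of edges of $T$ of rank greater than $k$. But $u_0$ has depth $d$ in $T$ and is not in $T^-$. So $N_0,\dots,N_{d-1}$ are unchanged and $N_d$ decreases, which contradicts the choice of $T$.
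\end{proof}

\section{Infinite reduced trees}
\label{sec:wb}

Let an $M$-tree $T$ be partitioned into convex subtrees, called \emph{blocks}, and write $[x]$ for the block of $x$. If $t\notin B$ is above one node $x$ of a block $B$, then it is above every $x'\in B$. Indeed, $t$ is comparable with $x\vee x'\in B$, and convexity excludes $t\leq x\vee x'$. It follows that the blocks form a tree, where $B\leq B'$ if some node of $B$ is below or equal to some node of $B'$, and that $[x\vee y]=[x]\vee[y]$.

A \emph{cone} of $B$ is the union of the blocks in one direction at $B$. A cone $D$ is a subtree of $T$, so a node of $B$ above one node of $D$ is above all of $D$. Hence, if $y$ is in $B$ or in another cone of $B$, the join $x\vee y\in B$ is the same for all $x\in D$. Choose a \emph{representative} $s_D$ in each cone $D$. The \emph{torso} of $B$ is the subtree formed by $B$ and the representatives of its cones. The representatives are leaves of the torso.

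\begin{lemma}
\label{lemma:compose}
Let $\mathcal A$ and $\mathcal B$ be classes of $\sigma$-scattered $M$-trees, with $\mathcal B$ well-behaved. Fix a finite set $\Gamma$ and a map $\Phi\colon\Gamma^2\to\Theta^\Theta$. Assume that each $T\in\mathcal A$ has a partition into blocks, representatives for which all torsos are in $\mathcal B$, and colors $c(s),c(D)\in\Gamma$ for its nodes and cones, such that
\begin{equation}
\label{eq:factor}
f_{st}=f_{s_Dt}\circ\Phi(c(s),c(D))
\end{equation}
whenever $D$ is a cone of a block $B$, $s\in D$, $t\in B$ and $s<t$. Then $\mathcal A$ is well-behaved.
\end{lemma}
\begin{proof}
Let $\widehat T$ be the tree of blocks, with each $x\in T$ added as a leaf immediately below $[x]$. Color that leaf by $c(x)$, and the blocks by a new color. The directions at $B$ correspond bijectively to the nodes of its torso. In the torso, color $s_D$ by $c(D)$, and the nodes of $B$ by a new color. This makes $\widehat T$ a colored $\K$-tree, where $\K$ is the well-behaved category of colored members of $\mathcal B$.

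We check that $\widehat T$ is $\sigma$-scattered. Let $S$ be a scattered subtree of $T$. The nodes of $S$ and their blocks form a subtree of $\widehat T$, and it suffices to show that this subtree is scattered. A copy of $\rat$ or a binary family in it would consist of blocks $B_i$, and we choose $x_i\in B_i\cap S$. In the first case, the nodes $x_i\vee x_0\in B_i$, $i>0$, form a copy of $\rat$ in $S$. In the second, let $y_w=x_{w0}\vee x_{w1}$. Then $B_{w0},B_{w1}<[y_w]\leq B_w$, and $y_w$ is above all of $B_{w0}$ and $B_{w1}$. So the $y_w$ form a binary family in $S$. Both cases are impossible.

A color-preserving morphism $\widehat T\to\widehat T'$ restricts to an injective map $h\colon T\to T'$, and induces a color-preserving morphism $\psi_B$ on each torso. We have $h=\psi_B$ on $B$, and $h$ maps each cone $D$ of $B$ into the cone represented by $\psi_B(s_D)$. Two distinct nodes $x,y$ of $T$ lie in distinct directions of $\widehat T$ at $B=[x\vee y]$. Their join is that of the corresponding nodes of the torso, and likewise for their images. So $h$ preserves joins. For $s<t$, it preserves $f_{st}$: this is direct if $[s]=[t]$, and follows from \eqref{eq:factor} otherwise. We conclude by Proposition~\ref{prop:tree} and Lemma~\ref{lemma:closure}~(1).
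\end{proof}

\begin{proposition}
\label{prop:wb}
The category of $\sigma$-scattered reduced $M$-trees is well-behaved.
\end{proposition}
\begin{proof}
Let $\T_k$ be the class of those trees in which $\rk f_{st}\geq k$ for all inner nodes $s<t$. Let $\T'_k$ consist of the members of $\T_k$ that have no chain $u_0<\dots<u_L$ of inner nodes with $\rk f_{u_iu_{i+1}}=k$ for all $i<L$. We must show that $\T_1$ is well-behaved, and we proceed by downward induction on $k$.

A member of $\T_{|\Theta|+1}$ has at most one inner node, so it consists of a root and leaves. Well-order its nodes, mark the root, and color each node $s$ by $f_{s,\mathrm{root}}$. By Theorem~\ref{thm:kriz} and Lemma~\ref{lemma:closure}~(1), $\T_{|\Theta|+1}$ is well-behaved. Now let $k\leq|\Theta|$.

\emph{From $\T_{k+1}$ to $\T'_k$.} Let $T\in\T'_k$. For an inner node $s$, let $\delta(s)<L$ be the largest $d$ such that there is a chain $s=u_0<\dots<u_d$ with $\rk f_{u_iu_{i+1}}=k$ for all $i<d$. Let $\delta(s)=L$ for leaves. Then $s\leq t$ implies $\delta(s)\geq\delta(t)$. The condition $\delta(x)=\delta(y)=\delta(x\vee y)$ therefore defines an equivalence relation whose classes are convex subtrees. We take them as blocks. If $s<t$ are in the same block, then both are inner, and $\rk f_{st}>k$. So all torsos are in $\T_{k+1}$, whatever the representatives.

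Let $D$ be a cone of $B$. For $s\in D$, let $H_s$ be the set of families $(f_{st}\circ g)_t$, where $g\in M$, and $t$ ranges over the nodes of $B$ above $D$. We have $|H_s|\leq|M|$, and $H_s\subseteq H_{s'}$ for $s\leq s'$. Choose $s_D$ with $|H_{s_D}|$ largest. For every $s\in D$, $H_s\subseteq H_{s\vee s_D}=H_{s_D}$. Hence there is $g_{s,B}\in M$ with $f_{st}=f_{s_Dt}\circ g_{s,B}$ for all those $t$. A block $B>[s]$ is determined by $s$ and the value $\delta(B)$ of $\delta$ on $B$. Let $c(s)$ be the partial function $\delta(B)\mapsto g_{s,B}$, let $c(D)=\delta(B)$, and let $\Phi$ be evaluation. Lemma~\ref{lemma:compose} applies.

\emph{From $\T'_k$ to $\T_k$.} Let $T\in\T_k$. Write $s\nearrow t$ if there is a chain $s=v_0<\dots<v_m=t$, $m\geq0$, with $\rk f_{v_iv_{i+1}}>k$ for all $i<m$. Such a chain can be refined by any intermediate node. So $s\nearrow t$ and $s\leq s'\leq t'\leq t$ imply $s'\nearrow t'$. It follows that the condition that $x\nearrow x\vee y$ and $y\nearrow x\vee y$ defines an equivalence relation whose classes are convex subtrees. We take them as blocks. All torsos are in $\T'_k$. Indeed, a forbidden chain $u_0<\dots<u_L$ would lie in one block, and refining a chain that witnesses $u_0\nearrow u_L$ would give a $k$-pump.

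Take an ultrafilter on $T$ containing all the sets $\{t\mid t\geq s\}$. Let $\pi_s\in M$ be the value of $f_{st}$ for almost all $t$. Then $\pi_s=\pi_t\circ f_{st}$ for $s\leq t$, and $\rk\pi_s\geq k$ for inner $s$. In each cone $D$ with more than one node, choose $s_D$ inner. Let $c(s)=\pi_s$ and $c(D)=\pi_{s_D}$. Let $\Phi(\pi,\pi')$ be a map $g\colon\Theta\to\Theta$ with $\pi'\circ g=\pi$ whenever there is one, and take the identity when $\pi=\pi'$.

We check \eqref{eq:factor}, which is clear if $s=s_D$. Otherwise $s'=s\vee s_D$ is an inner node of $D$. Since $s'$ and $t$ lie in different blocks, the image $I$ of $f_{s't}$ has exactly $k$ elements. It contains the images of $f_{st}$ and $f_{s_Dt}$, and equals the latter, because $s_D$ is inner. Since $\rk\pi_{s'}\geq k$, $\pi_t$ is injective on $I$. The image of $\pi_s$ is contained in $\pi_t(I)$, which is the image of $\pi_{s_D}$. So $g=\Phi(\pi_s,\pi_{s_D})$ satisfies $\pi_s=\pi_{s_D}\circ g$, namely
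\[
\pi_t\circ f_{st}=\pi_t\circ f_{s_Dt}\circ g.
\]
Cancelling $\pi_t$ gives \eqref{eq:factor}, and Lemma~\ref{lemma:compose} applies again.
\end{proof}

\section{Infinite structures}
\label{sec:main}

\begin{lemma}
\label{lemma:limit}
Every non-empty $\C$-structure $A$ is the set of leaves of a reduced $M$-tree $T_A=\langle A\rangle$, with a one-element $\Sigma'$-structure on each leaf and an element $o_t\in M$ on each node, such that the following holds. For every non-empty finite $B\subseteq A$, the subtree $\langle B\rangle$, with root $z$ and output $o_z$, is an expression denoting $B$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:reduced}, each non-empty finite $F\subseteq A$ is denoted by a reduced expression. Let $o_t=o\circ f_{t,\mathrm{root}}$ in it. Take the ultraproduct of these expressions along an ultrafilter containing all the sets $\{F\mid a\in F\}$, $a\in A$. Since $M$ is finite, this is an $M$-tree with data of the stated kind, and $A$ is a set of leaves of it. It is reduced, since a pump is a finite configuration. Let $T_A$ be the subtree generated by $A$. For finite $B$, the subtree $\langle B\rangle$, with its data, is isomorphic over $B$ to the subtree generated by $B$ in almost all factors. So it denotes $B$.
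\end{proof}

\begin{lemma}
\label{lemma:scattered}
If $A$ is countable, or if $\C$ is ordered and $A$ is $\sigma$-scattered, then $T_A$ is $\sigma$-scattered.
\end{lemma}
\begin{proof}
In the first case, $T_A$ is countable. In the second, $A$ is the union of an increasing sequence of scattered subsets. So it suffices to show that $\langle S\rangle$ is scattered for every non-empty scattered $S\subseteq A$. A copy of $\rat$ or a binary family is countable, so we may assume that $S$ is countable.

Each $A_t$ is a union of at most $|\Theta|$ convex subsets of $A$. Otherwise, $|\Theta|+1$ elements of $A_t$ would be pairwise separated by elements outside $A_t$. In a finite expression $\langle B\rangle$ containing $t$ and all those elements, the corresponding constant tuples would have pairwise distinct states at $t$.

Let $\mathbb B$ be the Boolean algebra of finite unions of convex subsets of $S$. The map $t\mapsto S\cap A_t$ from $\langle S\rangle$ to $\mathbb B$ is strictly increasing, takes non-empty values, and maps incomparable nodes to disjoint sets. A copy of $\rat$ or a binary family would thus give uncountably many ultrafilters on $\mathbb B$, one for each irrational number or each infinite binary word.

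However, a countable scattered chain has only countably many initial segments. They form a complete chain, which therefore has countably many final segments. An ultrafilter on $\mathbb B$ is determined by the initial segments it contains, and those form such a final segment. So $\mathbb B$ has countably many ultrafilters.
\end{proof}

\begin{thm}
\label{thm:main}
Let $\C$ be a hereditary, very wqo class of finite structures in a finite relational signature. The following categories, with embeddings as morphisms, are well-behaved:
\begin{enumerate}
\item the countable $\C$-structures;
\item if $\C$ is ordered, the $\sigma$-scattered $\C$-structures of all cardinalities.
\end{enumerate}
In particular, in both cases, the structures labeled from any bqo are bqo under embedding.
\end{thm}
\begin{proof}
The empty structure occurs in no bad array, so we ignore it. Color each node of $T_A$ by $o_t$, by whether it is a leaf, and if so by the isomorphism type of its one-element structure. A color-preserving morphism $h\colon T_A\to T_{A'}$ maps $A$ into $A'$. For each non-empty finite $B\subseteq A$, it restricts to an isomorphism of expressions $\langle B\rangle\to\langle h(B)\rangle$. By Lemma~\ref{lemma:limit}, it is an embedding on $A$. The result follows from Lemma~\ref{lemma:scattered}, Proposition~\ref{prop:wb} and Lemma~\ref{lemma:closure}~(1).
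\end{proof}

A hereditary class of finite graphs that is wqo with two colors is very wqo \cite{DMT,DL}. Hence we obtain the following.

\begin{corollary}
A hereditary class $\C$ of finite graphs is wqo with two colors if and only if, for every bqo $X$, the countable $X$-labeled graphs whose finite induced subgraphs lie in $\C$ are bqo under induced embeddings.
\end{corollary}

The first item below extends Nash-Williams' theorem on transfinite words with finitely many distinct letters \cite{NW65}. The passage from a witness to a bad sequence is as in \cite{PS}. The second item extends a theorem of Dushnik and Miller on countable chains \cite{DM}.

\begin{corollary}
\label{corl:conseq}
Let $\K$ be either category of Theorem~\ref{thm:main}.
\begin{enumerate}
\item For every wqo $X$, the members of $\K(X)$ that use finitely many distinct labels are wqo.
\item Every infinite structure in $\K$ embeds into a proper substructure of itself.
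\end{enumerate}
\end{corollary}
\begin{proof}
(1) A bad sequence $(A_n)$ gives a bad array $S\mapsto A_{\min S}$, which has a witness $F'$. For each value of $\min S$, $F'$ takes finitely many values. Apply the Galvin--Prikry theorem to each successive minimum and diagonalize. On the resulting infinite set, $F'(S)$ depends only on $\min S$, and this gives a bad sequence in $X$.

(2) Take distinct elements $a_0,a_1,\dots$ of $A$. Let $A_n$ be $A$ with $a_0,\dots,a_n$ red and all other elements blue. There is a color-preserving embedding $A_m\to A_n$ with $m<n$, and it misses a red element.
\end{proof}

Some restriction on uncountable structures is needed in Theorem~\ref{thm:main}, since there is an infinite set of reals that embeds, as a chain, into none of its proper subsets \cite{DM}.

\section{Embedding as a specialization ordering}
\label{sec:spec}

The question of \cite{GHL} makes sense for every class of structures, and we can answer it for ordered classes when no bound is put on the order types. For transfinite words, the statement below amounts to the theorems of Nash-Williams \cite{NW68} and Pouzet \cite{Pouzet:pmo}, and the necessary condition was noted in \cite{GHL}.

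\begin{corollary}
Let $\C$ be ordered, hereditary and very wqo, with arbitrarily large members. For a preordered set $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is bqo;
\item on every set of $\sigma$-scattered $X$-labeled $\C$-structures, embedding is the specialization preordering of a Noetherian topology;
\item embedding is well-founded on the countable $X$-labeled $\C$-structures.
\end{enumerate}
The topology in (2) can be taken finer than every topology whose closed sets are downwards-closed under embedding.
\end{corollary}
\begin{proof}
Under (1), embedding is wqo by Theorem~\ref{thm:main}, so its Alexandroff topology is Noetherian. This gives (2) and the last claim. The specialization preordering of a Noetherian space is well-founded, so (2) implies (3).

By Ramsey's theorem and compactness, there is a $\C$-structure on $(\rat,<)$ in which all increasing tuples of the same length have the same quantifier-free type. The embeddings between its substructures are exactly the strictly increasing maps, and every countable ordinal embeds into $\rat$. So (3) implies that the words of countable ordinal length over $X$ are well-founded under embedding. This implies that $X$ is bqo \cite{Pouzet:pmo}; see also \cite{PS}.
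\end{proof}

\section{Conclusion and open problems}

For hereditary classes in a finite relational signature, the analogue of Higman's lemma over finite alphabets implies the analogues of the theorems of Nash-Williams and Laver. Three questions remain.

First, does Theorem~\ref{thm:main} extend to signatures of unbounded arity? Sections~\ref{sec:width} and~\ref{sec:reduced} rely on the bound $r$.

Second, our uncountable structures carry a linear order, although the conclusion passes to their reducts. Without an order, one may call a subset scattered when the traces on it of the quantifier-free definable sets, with parameters, form a superatomic Boolean algebra. Does the theorem hold for the $\C$-structures that are countable unions of such subsets?

Third, if a hereditary class $\C$ is not very wqo, must the countable $\C$-structures, colored from some finite set, contain an infinite strictly descending chain? If so, the mere existence of Noetherian topologies whose specialization preordering is colored embedding would characterize the very wqo classes.

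\end{document}
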